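\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\bd}{{\bs d}}\newcommand{\be}{{\bs e}}\newcommand{\bh}{{\bs h}}
\newcommand{\bmm}{{\bs m}}\newcommand{\bp}{{\bs p}}\newcommand{\bq}{{\bs q}}
\newcommand{\br}{{\bs r}}\newcommand{\bt}{{\bs t}}\newcommand{\bv}{{\bs v}}
\newcommand{\bx}{{\bs x}}\newcommand{\bpi}{{\bs\pi}}
\newcommand{\bA}{{\bs A}}\newcommand{\bE}{{\bs E}}\newcommand{\bF}{{\bs F}}
\newcommand{\bP}{{\bs P}}\newcommand{\bQ}{{\bs Q}}\newcommand{\bW}{{\bs W}}
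\newcommand{\xhat}{\widehat{\bx}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\fa}{\mathfrak{a}}\newcommand{\fb}{\mathfrak{b}}\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cF}{\mathcal{F}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cP}{\mathcal{P}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\curl}{\mathbf{curl}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A uniform asymptotic representation formula for scattering by thin
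  wires and a justification of Pocklington's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We consider the time-harmonic Maxwell system in the presence of a thin
  curved wire with free ends and a possibly twisting Lipschitz
  cross-section of size $\rho$. We prove that the scattered field is given,
  up to a relative error $O(\rho|\log\rho|^N)$, by line sources on the
  center curve. Their transverse parts come from two-dimensional
  polarization tensors. The current along the curve solves Pocklington's
  equation with the exact kernel, the equivalent radius and the internal
  impedance of the cross-section. The estimate is uniform over a range of
  permittivities that contains ordinary and high-index dielectrics, lossy
  metals, conductors with arbitrary skin depth and the perfect conductor.
  It remains valid at the antenna resonances, and the power of $\rho$ is
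  optimal. As an application we show that one far field pattern
  distinguishes the center curves of sufficiently thin wires, even if their
  radii and materials are unknown.
\end{abstract}

{\small\noindent
  Mathematics subject classifications (MSC2020): 35C20, 35Q61, (78A45, 78A46, 78A50)\\
  Short title: Uniform asymptotics for thin wires}

\section{Introduction}
This article is concerned with electromagnetic waves in free space that hit
a thin wire. The aim is to replace the three-dimensional scattering problem
by a single model on the center curve that is accurate for weakly
polarizable wires, for perfectly conducting wires, and for the materials in
between.

For inhomogeneities of small volume and bounded contrast, the leading term
of the field perturbation is described by polarization tensors
\cite{CapVog03}. Capdeboscq, Griesmaier and Kn\"oller \cite{CGK} computed
these tensors for curved and twisted tubes. Their formula has been used for
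shape reconstruction \cite{CGK} and for the design of chiral nanowires
\cite{AGK,FGKR}. It is local, in the sense that the polarization at a point
of the curve depends only on the incident field at that point, and its
tangential part grows linearly with the permittivity. Hence it cannot
describe a wire that acts as an antenna. Expansions that are uniform in the
contrast have been proved for the conductivity equation with diametrically
small inclusions \cite{NguVog09} and with thin layers in the plane
\cite{DapVog17}. General geometries and unbounded contrast are treated in
\cite{CapOng22}, as long as the perturbation remains small.

Conducting wires are traditionally modeled by a nonlocal equation for the
current, which goes back to Pocklington \cite{Poc97} and Hall\'en
\cite{Hal38}. Formal arguments extend it to curved wires \cite{Mei65}, to
noncircular cross-sections by means of an equivalent radius \cite{Hal38},
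and to finite conductivity by means of an internal impedance
\cite{KinWu66}. This equation underlies much of computational antenna
theory. For straight wires its solvability and the regularity of its
solutions are well understood \cite{BruHas07,Jon81,Ryn92}. Much less is known
about how well it approximates Maxwell's equations. The closest result is
due to Claeys \cite{Cla09}, who estimated the modeling error for an acoustic
analogue and a straight smooth body. Local limit equations for the current
in periodic arrays of straight wires were derived by Bouchitt\'e and Felbacq
\cite{BouFel06} and by Schweizer and Wiedemann \cite{SchWie26}. We also
mention the error analysis of slender body theory for Stokes flow \cite{MOS}
and the formal theory of slender plasmonic particles \cite{RuiSch19}. To our
knowledge, no error estimate for Pocklington's equation on a curved wire has
been available in the Maxwell setting, even for a perfect conductor with
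circular cross-section.

Our main result, Theorem~\ref{thm:main}, gives such an estimate and joins
the two theories. We keep the transverse polarization tensors of \cite{CGK}
and let the tangential polarization solve Pocklington's equation. The
resulting formula has relative error $O(\rho|\log\rho|^N)$, uniformly in the
permittivity. Thus it is correct to all orders in the slowly decaying
parameter $1/|\log\rho|$, and no resonant lengths or frequencies are
excluded. The one-dimensional model itself is classical. What is new is the
proof that it approximates Maxwell's equations, the rate, and the
uniformity.

The proof uses a volume integral equation (cf.\ \cite{Kir07}) and has three
ingredients. First, every current on a curve radiates. This bounds the
inverses of both the exact and the reduced operator by $C|\log\rho|$ in
their energy norms, also at resonance. Second, the reduced solution has half
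a derivative more than finite energy up to the ends of the wire, uniformly
in all parameters. Here we adapt the difference quotient method of Savar\'e
\cite{Sav98}, so that no boundary layers have to be constructed. Third, an
explicit ansatz is inserted into a stationary expression of Schwinger type,
which doubles the order of accuracy.

The article is organized as follows. Section~\ref{sec:setting} describes the
scattering problem, and Section~\ref{sec:formula} contains the reduced model
and the main theorem. We analyze Pocklington's equation in
Section~\ref{sec:current} and compare it with Maxwell's equations in
Section~\ref{sec:polarization}. Lower bounds, resonances and an inverse
problem are the subject of Section~\ref{sec:inverse}. Auxiliary estimates
are collected in two appendices.

\section{Scattering by thin wires}
\label{sec:setting}
Let $\Sigma:=(0,\ell)$, and let $\bp$ be the arc length parametrization of a
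simple $C^\infty$ curve, defined near $[0,\ell]$. We call $K:=\bp([0,\ell])$
the \emph{center curve}. We complete $\bt:=\bp'$ to a smooth right-handed
orthonormal frame $(\bt,\be_1,\be_2)$, which may twist in any way. For small
$r_0>0$ the map
\[
  \br(s,y):=\bp(s)+y_1\be_1(s)+y_2\be_2(s)
\]
defines local coordinates on a neighborhood of the closure of
$\Omega:=(-r_0,\ell+r_0)\times\{|y|<r_0\}$. We identify $\Omega$ with its
image, and we fix $R$ such that this image lies in $B_{R/2}(0)$. The
\emph{cross-section} $B$ is a connected Lipschitz domain in the unit disk,
possibly with holes, and the \emph{wire} is
\[
  D=D_\rho:=\br(\Sigma\times\rho B).
\]

The wave number $k>0$ and the relative permeability $\mu_r\ge1$ of the wire
are fixed. Its relative permittivity is $\eps_r=1+\chi$ with $\chi\in\C$. An
\emph{incident field} is an entire solution $\bE^i$ of
$\curl\curl\bE^i=k^2\bE^i$. The total field
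$\bE_\rho=\bE^i+\bE^s_\rho\in H_\loc(\curl;\R^3)$ solves
\begin{equation}
  \label{eq:maxwell}
  \curl(\mu_\rho^{-1}\curl\bE_\rho)-k^2(1+\chi\one_D)\bE_\rho=0
  \quad\text{in }\R^3,\qquad \mu_\rho:=1+(\mu_r-1)\one_D,
\end{equation}
and $\bE^s_\rho$ satisfies the Silver--M\"uller radiation condition. The
value $\chi=\infty$ stands for the perfect conductor. In that case
\eqref{eq:maxwell} is imposed outside $\overline D$, and the tangential trace
of $\bE_\rho$ vanishes on $\partial D$. The \emph{far field pattern} is
normalized by
$\bE^s_\rho(\bx)=\Phi_k(|\bx|)(\bE^\infty_\rho(\xhat)+O(|\bx|^{-1}))$, where
$\Phi_k(L):=e^{\rmi kL}/(4\pi L)$ and $\xhat:=\bx/|\bx|$.

We fix $0<\delta<1$. Given a small constant $c_0>0$, we call $\chi$
\emph{admissible} if $\chi=\infty$, or if
\begin{equation}
  \label{eq:adm}
  |\chi|\ge\delta,\qquad 0\le\arg\chi\le\pi-\delta,\qquad\text{and}\qquad
  \bigl(\arg\chi\ge\delta\ \text{ or }\ |\chi|\rho^2\le c_0\bigr).
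\end{equation}
Thus $\chi$ may depend on $\rho$ in an arbitrary way, and for lossy materials
there is no upper bound on $|\chi|$. For nearly lossless dielectrics the last
condition says that the wire is also thin compared to the interior wave
length.

We use the abbreviations
\[
  \Lambda:=|\log\rho|,\qquad z:=\chi^{-1},\qquad \zeta:=z\rho^{-2},\qquad
  \tau:=|\zeta|+\Lambda,\qquad \nu:=1-\mu_r^{-1}\in[0,1).
\]
Then $\tau^{-1}$ is comparable to $\min\{|\chi|\rho^2,\Lambda^{-1}\}$, and
$\tau\le C\rho^{-2}$. The angle conditions enter through
\begin{equation}
  \label{eq:sector}
  |\omega+x|\ge\sin(\delta/2)\,(|\omega|+x)
  \qquad\text{for } x\ge0,\ |\arg\omega|\le\pi-\delta.
\end{equation}
Throughout, $\rho$ is sufficiently small and $\chi$ is admissible. Constants
$C,c>0$ may depend on $k,\mu_r,\delta,R$ and the geometry, but not on $\rho$
or $\chi$. We write $x\lesssim y$ or $x=\Ot(y)$ if $|x|\le C\Lambda^Ny$ with
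an absolute exponent $N$. All pairings $\la\cdot,\cdot\ra$ are bilinear,
$\|\cdot\|$ is an $L^2$-norm, and $\|\cdot\|_{-1}$ is the norm of
$H^{-1}(\R^3)$. Functions on $\Sigma$, $B$ or $D$ are extended by zero, and
their derivatives are distributions on the whole space unless a domain is
specified.

\section{The uniform asymptotic formula}
\label{sec:formula}
The cross-section enters the reduced model through three quantities.

\paragraph{The equivalent radius.}
Let $c_B$ be the logarithmic capacity of $\overline B$, and put
$a:=\rho c_B$. For compactly supported $g\in H^{-1}(\R^2)$ we write
\[
  Ug:=\frac1{2\pi}\log\frac{c_B}{|\cdot|}*g\in H^1_\loc(\R^2).
\]
The equilibrium measure $\sigma$ of $\overline B$ is a probability measure in
$H^{-1}(\R^2)$, and $U\sigma=0$ in $B$ by Frostman's theorem (see, e.g.,
\cite[Ch.~3]{Ran95}). Since $B$ is Lipschitz, elements of $H^{-1}(\R^2)$
supported in $\overline B$ are bounded functionals on $H^1(B)$.

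\paragraph{The internal impedance.}
For $\chi\ne\infty$ let $\mu_B:=1+(\mu_r-1)\one_B$, and let
$u\in\mathcal H:=\{v\in H^1_\loc(\R^2)\mid\nabla v\in L^2\}$ solve
\begin{equation}
  \label{eq:cell}
  \int_{\R^2}\mu_B^{-1}\nabla u\cdot\nabla v-\frac{k^2}{\zeta}\int_Buv
  =-k^2\la\sigma,v\ra\qquad\text{for all }v\in\mathcal H.
\end{equation}
We define $Z:=\la\sigma,u\ra$, and $Z:=0$ if $\chi=\infty$.

\paragraph{The transverse polarization tensor.}
With the standard basis $\be_1',\be_2'$ of $\R^2$, let
$\bq_i\in\nabla H^1(B)$ solve
\begin{equation}
  \label{eq:qi}
  z\bq_i-\nabla U\dv\bq_i=\be_i'\quad\text{in }B,\qquad i=1,2.
\end{equation}
We define $M\in\C^{2\times2}$ by $M\be_i':=\int_B\bq_i$, and
$\M^\eps(s):=\sum_{i,l}M_{il}\,\be_i(s)\be_l(s)^\top$. In the notation of
\cite{CGK}, $M=\chi|B|m^\eps$. The matrix $\M^\mu(s)$ is defined in the same
way with $\mu_r-1$ in place of $\chi$, and $\M^\mu:=0$ if $\mu_r=1$.

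\begin{lemma}
  \label{lmm:cell}
  If $c_0$ is small enough, the following holds.
  \begin{enumerate}
  \item[(a)] Problem \eqref{eq:cell} has a unique solution. Moreover
    $|Z-\zeta/|B||\le C$ and $\im Z\le0$, and $Z\to0$ as $\zeta\to0$.
  \item[(b)] Let $j:=\one_Bu/\zeta$, $j^\mu:=\sigma-k^{-2}\Delta u$ and
    $A:=Uj^\mu$. Then $j$ and $j^\mu$ are supported in $\overline B$, have
    integral one and are uniformly bounded in $H^{-1}(\R^2)$. Furthermore
    $|\zeta|\|j\|^2\le C\tau$,
    \begin{equation}
      \label{eq:profile}
      \zeta j-k^2A=Z\ \text{ in }B,\qquad
      j^\mu-j=-\nu\dv(\one_B\nabla A),
    \end{equation}
    and there is $\bh\in L^2(B)^2$ with $\dv\bh=\sigma-j$ and $\|\bh\|\le C$.
  \item[(c)] Problem \eqref{eq:qi} has a unique solution, and
    $\|\bq_i\|\le C$. The matrix $M$ is symmetric and continuous up to $z=0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
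  (a) The choice $v=1$ gives $u=\zeta/|B|+u_0$ with $\int_Bu_0=0$, and $u_0$
  has to solve \eqref{eq:cell} on the subspace where $\int_Bv=0$. On this
  subspace the modulus of the quadratic form is at least
  $c(\|\nabla v\|^2+|\zeta|^{-1}\|v\|_{L^2(B)}^2)$. This follows from
  \eqref{eq:sector} if $\arg\chi\ge\delta$, and from Poincar\'e's inequality
  if $|\zeta|^{-1}\le c_0$. By the Lax--Milgram lemma $u_0$ exists, is
  unique, and satisfies
  \begin{equation}
    \label{eq:u0}
    \|\nabla u_0\|+|\zeta|^{-1/2}\|u_0\|_{L^2(B)}\le C.
  \end{equation}
  Hence $Z-\zeta/|B|=\la\sigma,u_0\ra$ is bounded. It tends to zero with
  $\zeta$, because then $u_0\rightharpoonup0$ in $H^1(B)$. The choice
  $v=\overline u$ gives $\im Z=-\im(\zeta^{-1})\|u\|^2_{L^2(B)}\le0$.

  (b) Equation \eqref{eq:cell} says that
  $j=\sigma-k^{-2}\dv(\mu_B^{-1}\nabla u)$, so the bounds follow from
  \eqref{eq:u0}. Outside $\overline B$ the function $u$ is harmonic with
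  finite energy. Thus it has a limit $u(\infty)$, the integral of $\Delta u$
  vanishes, and $-U\Delta u=u-u(\infty)$. Since
  $\la\sigma,U\Delta u\ra=\la\Delta u,U\sigma\ra=0$, we have $u(\infty)=Z$.
  Therefore $k^2A=u-Z$ in $B$, which gives \eqref{eq:profile}. For $\bh$ we
  take the element of $\nabla H^1(B)$ with
  $\int_B\bh\cdot\nabla v=\la j-\sigma,v\ra$ for all $v\in H^1(B)$.

  (c) The operator $-\nabla U\dv$ is the orthogonal projection $\Pi$ of
  $L^2(\R^2)^2$ onto gradients. Each $\bq\in\nabla H^1(B)$ is the restriction
  of a gradient on $\R^2$ with norm at most $C\|\bq\|$, whence
  $\|\bq\|^2\le C\|\Pi\bq\|\|\bq\|$. So $\one_B\Pi$ is real, self-adjoint and
  positive definite on $\nabla H^1(B)$, and \eqref{eq:sector} gives the claim.
\end{proof}

For the unit disk one finds $a=\rho$, $M=2\pi\chi(2+\chi)^{-1}\mathbb I_2$,
and the familiar skin effect formula
$Z=\zeta\lambda J_0(\lambda)/(2\pi J_1(\lambda))$ with
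$\lambda^2=\mu_rk^2/\zeta$.

Next we introduce the operator with the \emph{exact kernel} of antenna theory,
\begin{equation}
  \label{eq:V}
  (Vq)(s):=\int_\Sigma\frac1{2\pi}\int_0^{2\pi}
  \Phi_k\Bigl(\sqrt{|\bp(s)-\bp(s')|^2+4a^2\sin^2(\varphi/2)}\Bigr)
  \dd\varphi\;q(s')\dd s'.
\end{equation}
\emph{Pocklington's equation} is
\begin{equation}
  \label{eq:pock}
  \cP I:=ZI-(VI')'-k^2\,\bt\cdot V(I\bt)=f\qquad\text{in }\Sigma.
\end{equation}
The current has to vanish at the ends, which is expressed by the space
$Y:=\{I\in H^{1/2}(\R)\mid\supp I\subseteq[0,\ell]\}$. A solution is an
$I\in Y$ with
\[
  \fb(I,J):=Z\la I,J\ra+\la VI',J'\ra-k^2\la V(I\bt),J\bt\ra=\la f,J\ra
  \qquad\text{for all }J\in Y.
\]
In physical terms, at angular frequency $\omega$ and background permittivity
$\eps_0$, the current is $-\rmi\omega\eps_0I$ and the internal impedance per
unit length is $\rmi Z/(\omega\eps_0)$. We denote the dyadic Green's function
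by $\G(\bx,\bx'):=(\mathbb I_3+k^{-2}\nabla_\bx\nabla_\bx^\top)\Phi_k(|\bx-\bx'|)$.

\begin{theorem}
  \label{thm:main}
  There are constants $c_0,\rho_0,C>0$ and an absolute exponent $N$ such that
  the following holds for all $0<\rho<\rho_0$, all admissible $\chi$,
  including $\chi=\infty$, and all incident fields $\bE^i$.
  \begin{enumerate}
  \item[(a)] The scattering problem has a unique solution, and
    \eqref{eq:pock} with $f=\bt\cdot\bE^i(\bp)$ has a unique solution
    $I\in Y$. Define the line densities
    \[
      \bpi:=I\bt+\rho^2\M^\eps\bE^i(\bp),\qquad
      \bmm:=\rho^2\bigl((\mu_r-1)|B|\,\bt\bt^\top+\M^\mu\bigr)(\curl\bE^i)(\bp).
    \]
    Then, for $|\bx|\ge R$ and $\xhat\in S^2$,
    \begin{align}
      \bE^s_\rho(\bx)&=\int_\Sigma\bigl(k^2\G(\bx,\bp)\bpi
        +\curl_\bx\G(\bx,\bp)\bmm\bigr)\dd s+{\bs R}^s(\bx),\label{eq:near}\\
      \bE^\infty_\rho(\xhat)&=\int_\Sigma e^{-\rmi k\xhat\cdot\bp}
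        \bigl(k^2\xhat\times(\bpi\times\xhat)+\rmi k\,\xhat\times\bmm\bigr)\dd s
        +{\bs R}^\infty(\xhat),\label{eq:far}
    \end{align}
    where
    \begin{equation}
      \label{eq:error}
      |{\bs R}^s(\bx)|+|{\bs R}^\infty(\xhat)|\le C\rho\,|\log\rho|^N
      \min\bigl\{|\chi|\rho^2,|\log\rho|^{-1}\bigr\}\,\|\bE^i\|_{L^2(B_R(0))}.
    \end{equation}
  \item[(b)] If $\bt\cdot\bE^i$ does not vanish identically on $K$, then there
    are $\rho_1,C_1>0$, which depend on $\bE^i$ but not on $\chi$, such that
    \[
      \|{\bs R}^\infty\|_{L^\infty(S^2)}\le
      C_1\rho\,|\log\rho|^N\|\bE^\infty_\rho\|_{L^2(S^2)}
      \qquad\text{for }0<\rho<\rho_1.
    \]
  \end{enumerate}
\end{theorem}

Part (a) is proved in Section~\ref{sec:polarization} and part (b) in
Section~\ref{sec:inverse}.

\begin{remark}
  If $\chi\neq\infty$ is fixed, then \eqref{eq:local} below allows us to
  replace $I$ by $\chi\rho^2|B|f$, and we recover the formula of \cite{CGK}.
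  If $|\chi|\ge\rho^{-1}$, then the terms with the factor $\rho^2$ can be moved
  into the remainder, and Pocklington's equation alone describes the scattered
  field. The factor $\rho$ in \eqref{eq:error} cannot be replaced by a higher
  power (see Remark~\ref{rem:sharp}).\hfill$\lozenge$
\end{remark}

\section{The current on the center curve}
\label{sec:current}
We split $V=V_0+\cR$, where $V_0$ is obtained from \eqref{eq:V} on replacing
$k$ by $\rmi$ and $|\bp(s)-\bp(s')|$ by $|s-s'|$. With
$\jx:=(1+\xi^2)^{1/2}$ and the modified Bessel functions
$\mathrm I_0,\mathrm K_0$, the operator $V_0$ is the Fourier multiplier
\[
  m(\xi)=\frac1{4\pi^2}\int_0^{2\pi}\mathrm K_0\bigl(2a\jx\sin(\varphi/2)\bigr)\dd\varphi
  =\frac1{2\pi}(\mathrm I_0\mathrm K_0)(a\jx).
\]
It decreases in $|\xi|$ and is comparable to $\log(1+(\rho\jx)^{-1})$. The
function $\mathrm K_0(x)+\log(x/2)+\gamma_E$, where $\gamma_E$ is Euler's
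constant, is Lipschitz on $[0,\infty)$ and vanishes at $0$. Since
$\log(2\sin(\varphi/2))$ has mean zero, it follows that
\begin{equation}
  \label{eq:mexp}
  2\pi m(\xi)=-\log(a\jx/2)-\gamma_E+O(\rho\jx),\qquad\xi\in\R.
\end{equation}
We also need the weight $w(\xi):=\log(1+(\rho\jx)^{-2})$, and we write
$\|q\|_m^2:=\int m|\widehat q|^2$ and $\|q\|_w^2:=\int w|\widehat q|^2$. As
$x\log(1+1/x)$ is increasing, $\xi^2w(\xi)$ increases in $|\xi|$, and
\begin{equation}
  \label{eq:weights}
  \frac{c}{1+\rho^2\xi^2}\le w\le Cm\le C\Lambda,\qquad
  \Lambda\le\jx^2w\le\rho^{-2},\qquad \jx m\ge c\Lambda.
\end{equation}
By Lemma~\ref{lmm:kernel} the kernel of $\cR$ is uniformly Lipschitz. We cut
it off symmetrically outside a neighborhood of $[0,\ell]^2$. Then $\cR$ is
uniformly bounded from $L^2(\R)$ to $H^1(\R)$, and by duality and
interpolation from $H^{-1/2}(\R)$ to $H^{1/2}(\R)$. We equip $Y$ with the norm
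\[
  \|I\|_Y^2:=\tau\|I\|^2+\|I'\|_m^2.
\]
The form $\fb$ is symmetric and uniformly bounded on $Y$. By
\eqref{eq:weights} and Lemma~\ref{lmm:cell},
\[
  \fb(I,\overline I)=\zeta|B|^{-1}\|I\|^2+\|I'\|_m^2
  +O\bigl(\Lambda\|I\|^2+\Lambda^{-1}\|I'\|_m^2\bigr),
\]
and therefore \eqref{eq:sector} gives
\begin{equation}
  \label{eq:garding}
  \|I\|_Y^2\le C\bigl(|\fb(I,\overline I)|+\Lambda\|I\|^2\bigr).
\end{equation}

\subsection{Radiation damping}
The last term in \eqref{eq:garding} will be controlled by the radiated power.
Let $S$ denote convolution with $\Phi_k(|\cdot|)$ in $\R^3$.

\begin{lemma}
  \label{lmm:radiate}
  Let $\bpi$ and $\bmm$ be $\C^3$-valued measures supported on finitely many
  compact smooth arcs. If the far field pattern of
  $\bE:=(k^2+\nabla\dv)S\bpi+\curl S\bmm$ vanishes, then $\bpi=\bmm=0$.
\end{lemma}

\begin{proof}
  The complement of the arcs is connected, so $\bE$ vanishes there by
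  Rellich's lemma and analyticity. Since $S\bpi,S\bmm\in W^{1,1}_\loc$, both
  $\bE$ and $\curl\bE-\bmm=k^2\curl S\bpi+(k^2+\nabla\dv)S\bmm$ have the form
  $\nabla\phi+\bF$ with $\phi,\bF\in L^1_\loc$. Off the arcs $\phi$ is smooth
  and $\nabla\phi=-\bF$. Almost every line parallel to a coordinate axis
  misses the arcs, so $\nabla\phi=-\bF$ holds in the sense of distributions on
  $\R^3$. Hence $\bE=0$ and $\bmm=0$, and finally
  $k^2\bpi=\curl\curl\bE-k^2\bE-\curl\bmm=0$.
\end{proof}

In particular, the compact operator $\cF:L^2(\Sigma)\to L^2(S^2)^3$,
\[
  (\cF J)(\xhat):=k^2\int_\Sigma e^{-\rmi k\xhat\cdot\bp}\,
  \xhat\times(\bt\times\xhat)\,J\dd s,
\]
is injective.

\begin{lemma}
  \label{lmm:ehrling}
  For each $\eta>0$ there are $C_\eta,\rho_\eta>0$ such that, for
  $\rho<\rho_\eta$ and $J\in L^2(\Sigma)$,
  \[
    \Lambda^{1/2}\|J\|\le\eta\|J'\|_w+C_\eta\Lambda^{1/2}\|\cF J\|.
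  \]
\end{lemma}

\begin{proof}
  Let $\Xi:=2/\eta$. For small $\rho$ and $|\xi|\ge\Xi$ we have
  $\xi^2w(\xi)\ge\Xi^2\Lambda$. Thus
  $\|J\|\le\Xi^{-1}\Lambda^{-1/2}\|J'\|_w+\la\Xi\ra\|J\|_{H^{-1}(\R)}$. As
  $L^2(\Sigma)$ embeds compactly into $H^{-1}(\R)$ and $\cF$ is injective,
  Ehrling's lemma bounds the last term by $\frac12\|J\|+C_\eta\|\cF J\|$.
\end{proof}

\begin{proposition}
  \label{pro:stab1}
  We have $\|I\|_Y^2\le C\Lambda|\fb(I,\overline I)|$ for all $I\in Y$. Hence
  $\fb$ induces an isomorphism from $Y$ onto its dual whose inverse has norm
  at most $C\Lambda$.
\end{proposition}

\begin{proof}
  The function $\im\Phi_k(L)$ is entire in $L^2$. Therefore the imaginary part
  of the kernel of $V$ differs by $O(\rho^2)$ in $C^2$ from
  $\im\Phi_k(|\bp(s)-\bp(s')|)=\frac{k}{16\pi^2}\int_{S^2}
  e^{\rmi k\xhat\cdot(\bp(s)-\bp(s'))}\dd\xhat$. Integrating by parts we obtain
  \[
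    -\im\fb(I,\overline I)=|\im Z|\|I\|^2+(16\pi^2k)^{-1}\|\cF I\|^2+O(\rho^2\|I\|^2).
  \]
  Now apply Lemma~\ref{lmm:ehrling} with a small $\eta$ to the last term in
  \eqref{eq:garding}, and use the Lax--Milgram lemma.
\end{proof}

\subsection{Regularity up to the ends of the wire}
For $0<h\le1$ we choose $\vartheta_h\in C_c^\infty(\Sigma)$ with
$|\vartheta_h^{(n)}|\le C_nh^{-n}$ and $\vartheta_h=1$ at distance at least
$h\ell/4$ from the ends. We also fix $0\le\phi\in C_c^\infty(\Sigma)$ with
integral one and set $\phi_h:=h^{-1}\phi(\cdot/h)$. For $\rho\le h\le1/2$,
$0\le x\le h\ell$ and $J\in L^2(\Sigma)$ let
\[
  (\cD_{h,x}J)(s):=J\Bigl(\frac{s-x}{1-h}\Bigr),\qquad
  \Theta_hJ:=\int\cD_{h,x}J\,\phi_h(x)\dd x.
\]
Then $\cD_{h,x}J$ is supported in $[0,\ell]$, $\Theta_hJ\in C_c^\infty(\Sigma)$,
and
\begin{equation}
  \label{eq:theta}
  \Theta_hJ-J=\int(\cD_{h,x}J-J)\phi_h\dd x,\qquad
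  (\Theta_hJ)^{(n)}=\int(\cD_{h,x}J-J)\phi_h^{(n)}\dd x\quad(n\ge1).
\end{equation}
Split $J$ at the frequency $|\xi|=1/\rho$. By \eqref{eq:weights} the high part
has $L^2$-norm at most $C\rho\|J'\|_w$, and the derivative of the low part has
$L^2$-norm at most $C\|J'\|_w$. Since $\cD_{h,x}$ displaces the points of
$\Sigma$ by $O(h)$, this and \eqref{eq:theta} yield
\begin{equation}
  \label{eq:shift}
  \|J-\cD_{h,x}J\|+\|J-\Theta_hJ\|+h\|(\Theta_hJ)'\|\le Ch\|J'\|_w.
\end{equation}

\begin{proposition}
  \label{pro:reg}
  Let $I$ and $I^*$ solve \eqref{eq:pock} with right hand sides $f$ and $f^*$
  whose norms in $C^1([0,\ell])$ are at most $C$. Then
  $\|I\|_Y\lesssim\tau^{-1/2}$, $\|ZI-f\|\lesssim\tau^{-1/4}$, and
  \begin{equation}
    \label{eq:reg}
    \|I-\Theta_hI\|_Y+h^n\|(\Theta_hI)^{(n)}\|_Y\lesssim(h/\tau)^{1/2}
    \qquad\text{for }\rho\le h\le1/2,\ n=1,2,3.
  \end{equation}
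  If $|Z|\ge1$, then furthermore
  \begin{equation}
    \label{eq:local}
    \la I,f^*\ra=Z^{-1}\la f,f^*\ra+\Ot(\tau^{-3/2}).
  \end{equation}
\end{proposition}

\begin{proof}
  The first bound follows from Proposition~\ref{pro:stab1}. Let $\alpha:=1/Z$
  if $|Z|\ge1$. Otherwise let $\alpha:=0$, and note that then $\tau\lesssim1$.
  In both cases $|\alpha|\lesssim\tau^{-1}$. With
  $\vartheta:=\vartheta_{\tau^{-1/2}}$ and $I_0:=\alpha\vartheta f$ we have
  $\|f-ZI_0\|\lesssim\tau^{-1/4}$ and $\|I_0\|_{H^1}\lesssim\tau^{-3/4}$. Hence
  $\fb(I-I_0,J)\lesssim\tau^{-3/4}\|J\|_Y$ for all $J\in Y$, and so
  $\|I-I_0\|_Y\lesssim\tau^{-3/4}$. Consequently
  \begin{equation}
    \label{eq:layer}
    \|I\|\lesssim\tau^{-1},\qquad\|I'\|_m\lesssim\tau^{-3/4},\qquad
    \|I-\alpha f\|\lesssim\tau^{-5/4},
  \end{equation}
  which gives the bound for $ZI-f$. The identity
  \[
    \la I,f^*\ra=\la I_0,f^*\ra+\la I_0^*,f\ra-\fb(I_0,I_0^*)+\fb(I-I_0,I^*-I_0^*)
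    =\alpha\la(2\vartheta-\vartheta^2)f,f^*\ra+\Ot(\tau^{-3/2})
  \]
  gives \eqref{eq:local}.

  By \eqref{eq:theta} it remains to show $\|v\|_Y^2\lesssim h/\tau$ for
  $v:=I-\cD_{h,x}I$. Because $m$ is decreasing, a change of variables gives
  $\|\cD_{h,x}I\|_Y^2\le(1-h)^{-1}\|I\|_Y^2$. Thus
  \[
    \|v\|_Y^2=2\re(I,v)_Y+\|\cD_{h,x}I\|_Y^2-\|I\|_Y^2
    \le2\re(I,v)_Y+\Ot(h/\tau).
  \]
  Testing \eqref{eq:pock} with $\overline v\in Y$ shows that
  \[
    (I,v)_Y=\bigl(1+(\tau-Z)\alpha\bigr)\la f,\overline v\ra
    +(\tau-Z)\la I-\alpha f,\overline v\ra
    +k^2\la V(I\bt),\overline v\bt\ra-\la\cR I',\overline v'\ra.
  \]
  In the first term we move the dilation onto $f$ and obtain
  $\la f,\overline v\ra\lesssim h\|I\|\lesssim h/\tau$. By \eqref{eq:shift} and
  \eqref{eq:layer} we have $\|v\|\lesssim h\tau^{-3/4}$, so the second and the
  third term are $\Ot(h/\tau)$. In the last term we split $I'$ at the frequency
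  $1/\rho$. The low part has $L^2$-norm at most $C\|I'\|_m$, and the high part
  has $H^{-1/2}$-norm at most $C\rho^{1/2}\|I'\|_m$. The two mapping properties
  of $\cR$ give
  $\la\cR I',\overline v'\ra\lesssim\tau^{-3/4}(\|v\|+\rho^{1/2}\|v\|_Y)$.
  Young's inequality finishes the proof.
\end{proof}

\section{The polarization of a thin wire}
\label{sec:polarization}
Until the last step of the proof of Theorem~\ref{thm:main}(a) we assume that
$\chi\ne\infty$.

\subsection{The volume integral equation}
Let $S_\rmi:=(1-\Delta)^{-1}$, so that
$\la S_\rmi g,\overline g\ra=\|g\|_{-1}^2$. A curve has capacity zero.
Therefore any bounded family in $H^{-1}(\R^3)$ with supports in
$\overline{D_\rho}$ tends weakly to zero as $\rho\to0$. Since $S-S_\rmi$ maps
such families boundedly into $H^3_\loc$, compactness gives
\begin{equation}
  \label{eq:small}
  |\la(S-S_\rmi)g,g^*\ra|\le o(1)\|g\|_{-1}\|g^*\|_{-1}
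  \qquad\text{for $g,g^*$ supported in }\overline D.
\end{equation}
We have $0\le\curl S_\rmi\curl\le1$ on $L^2(\R^3)^3$. Hence
\[
  T:=\nu\,(1-\nu\one_D\curl S\curl)^{-1}
\]
exists on $L^2(D)^3$, is symmetric and uniformly bounded, and differs by $o(1)$
from a nonnegative self-adjoint operator. Fields are restricted to $D$ before
$T$ is applied.

For $\bF\in H^{-1}(\R^3)^3$ supported in $\overline D$ consider the equation
\[
  \cM\bA:=\curl(\mu_\rho^{-1}\curl\bA)-\nabla\dv\bA-k^2\bA=\bF.
\]
For a radiating $\bA\in H^1_\loc$ it is equivalent to
$\bA=S(\bF+\nu\curl(\one_D\curl\bA))$. Its unique radiating solution is
therefore $\cS\bF$, where $\cS:=S+S\curl T\curl S$. This operator is symmetric
and uniformly bounded into $H^1(B_R(0))^3$. It satisfies $\dv\cS=S\dv$ and, by
\eqref{eq:small},
\begin{equation}
  \label{eq:Spos}
  \re\la\cS\bF,\overline\bF\ra\ge(1-o(1))\|\bF\|_{-1}^2.
\end{equation}

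For $\bP\in L^2(D)^3$ the field $\bE_\bP:=(k^2\cS+\nabla S\dv)\bP$ is a
radiating solution of $\curl(\mu_\rho^{-1}\curl\bE_\bP)-k^2\bE_\bP=k^2\bP$. It
is the only one, since the difference of two solutions is divergence free and
lies in the kernel of $\cM$. To a smooth field $\bE$ on $\overline\Omega$ we
associate $\bW:=S\curl T\curl\bE$. For $\bE=\bE^i$ this is the field scattered
by the magnetic contrast alone. It follows that $\bE_\rho$ solves the
scattering problem if and only if $\bE_\rho=\bE^i+\bW+\bE_\bP$, where
$\bP=\chi\one_D\bE_\rho$ solves
\begin{equation}
  \label{eq:vie}
  \fa(\bP,\bQ):=z\la\bP,\bQ\ra+\la S\dv\bP,\dv\bQ\ra-k^2\la\cS\bP,\bQ\ra
  =\la\bQ,\bE+\bW\ra\quad\text{for all }\bQ\in L^2(D)^3
\end{equation}
with $\bE=\bE^i$. Let $\bv\in\C^3$ and $\bE^*:=\G(\cdot,\bx)\bv$, and let
$\bW^*$ be associated to $\bE^*$. The symmetry of $S$ and $T$ gives
\begin{equation}
  \label{eq:reaction}
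  \bv\cdot\bW(\bx)=\la T\curl\bE^i,\curl\bE^*\ra,\qquad
  \bv\cdot\bE_\bP(\bx)=k^2\la\bP,\bE^*+\bW^*\ra.
\end{equation}
The same formulas hold for the far field patterns if
$\bE^*(\bx'):=\xhat\times(\bv\times\xhat)e^{-\rmi k\xhat\cdot\bx'}$.

The form $\fa$ is symmetric and uniformly bounded with respect to the norm
\[
  \tn{\bP}^2:=|z|\|\bP\|^2+\|\dv\bP\|_{-1}^2+\|\bP\|_{-1}^2.
\]
Since $\fa(\bP,\overline\bP)=z\|\bP\|^2-\la\bE_\bP,\overline\bP\ra$ and $\mu_r$
is real, Poynting's theorem shows that
\begin{equation}
  \label{eq:poynting}
  -\im\fa(\bP,\overline\bP)=|\im z|\|\bP\|^2+(16\pi^2k)^{-1}\|\bE_\bP^\infty\|^2.
\end{equation}

We work in local coordinates with the following conventions. Functions are
transported by composition with $\br$, and sources by duality. A source
$\bQ\in L^2(D)^3$ is described by its Piola components
\[
  (Q_0,\bQ_\perp):=\det(D\br)\,(D\br)^{-1}\bQ\circ\br,\qquad\bQ_\perp=(Q_1,Q_2).
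\]
Then $\la\bQ,\bv\ra=\int(Q_0,\bQ_\perp)\cdot(D\br)^\top\bv\dd s\dd y$, and
$\dv\bQ$ corresponds to $\partial_sQ_0+\dv_y\bQ_\perp$. The matrix
$D\br-[\bt,\be_1,\be_2]$ is smooth and vanishes for $y=0$. The norms of
$H^{-1}$, $L^2$ and $H^1$ in the two coordinate systems are uniformly
equivalent. We write $[g]:=\int g\dd y$ for integrals over the cross-section,
so that $[\dv\bQ]=[Q_0]'$. For a distribution $g$ on $\R^2$ we set
$g_\rho:=\rho^{-2}g(\cdot/\rho)$. Finally,
\[
  \|v\|_\rho:=\|\nabla v\|_{L^2(N_\rho)}+\rho^{-1}\|v\|_{L^2(N_\rho)},\qquad
  N_\rho:=(-\rho,\ell+\rho)\times\{|y|<2\rho\}.
\]

Suppose that $\|\bE\|_{C^2(\overline\Omega)}\le C$, and let
\begin{equation}
  \label{eq:data}
  f:=\bt\cdot\bE(\bp),\qquad\bd:=(\be_1\cdot\bE(\bp),\be_2\cdot\bE(\bp)).
\end{equation}
The field $(D\br)^\top\bE-(f,\bd)$ vanishes for $y=0$, and
$\|\bW\|_{H^1(\Omega)}\le C|D|^{1/2}\le C\rho$. So both are $\Ot(\rho)$ in the
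norm $\|\cdot\|_\rho$ (see Lemma~\ref{lmm:scalar}(b)), and \eqref{eq:pair}
gives
\begin{equation}
  \label{eq:rhs}
  \la\bQ,\bE+\bW\ra=\la f,[Q_0]\ra+\la\bd,[\bQ_\perp]\ra
  +\Ot(\rho\tau^{-1/2}\tn\bQ).
\end{equation}
Combining this with \eqref{eq:reaction} and \eqref{eq:perp} we find that
\begin{equation}
  \label{eq:ffP}
  \|\bE_\bP^\infty-\cF[P_0]\|\lesssim\rho\tn\bP.
\end{equation}

\subsection{Uniform stability}
\begin{proposition}
  \label{pro:stab3}
  If $c_0$ is small enough, then
  $\tn\bP\le C\Lambda\sup_{\tn\bQ=1}|\fa(\bP,\bQ)|$ for all $\bP\in L^2(D)^3$.
  In particular, \eqref{eq:vie} has a unique solution.
\end{proposition}

\begin{proof}
  The second claim follows from the first because $\fa$ is symmetric. If the
  first claim fails, there is a sequence of radii $\rho\to0$, admissible $\chi$
  and fields $\bP$ with $\tn\bP=1$ for which the supremum is $o(\Lambda^{-1})$.
  Let $J:=[P_0]$. By \eqref{eq:poynting} and \eqref{eq:ffP},
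  $\Lambda^{1/2}\|\cF J\|\to0$. Since $\|J'\|_w\le C$ by \eqref{eq:flux},
  Lemma~\ref{lmm:ehrling} gives $\Lambda^{1/2}\|J\|\to0$. Any
  $\bQ\in L^2(D)^3$ with $\dv\bQ=\dv\bP$ has $[Q_0]=J$, as both functions have
  compact support and the same derivative. For such $\bQ$, \eqref{eq:Hm1} yields
  \begin{equation}
    \label{eq:key}
    \|\bQ\|_{-1}\le C\rho\|\bQ\|+o(1).
  \end{equation}
  After passing to a subsequence we are in one of two cases.

  \emph{Case 1: $\rho^2\le c_0|z|$.} The choice $\bQ=\bP$ gives
  $\|\bP\|_{-1}^2\le Cc_0+o(1)$. On the other hand,
  $\fa(\bP,\overline\bP)\to0$, \eqref{eq:small} and \eqref{eq:sector} imply
  $\sin(\delta/2)(1-\|\bP\|_{-1}^2)\le C\|\bP\|_{-1}^2+o(1)$. These constants do
  not depend on $c_0$, so we have a contradiction if $c_0$ is small. This
  condition and Lemma~\ref{lmm:cell} fix $c_0$.

  \emph{Case 2: $\rho^2>c_0|z|$.} Now $|\im z|\ge|z|\sin\delta$, and
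  \eqref{eq:poynting} gives $|z|\|\bP\|^2\to0$. Let $v\in H^1(\Sigma\times\rho B)$,
  and let $v_0(s)$ be its mean over the cross-section. By Poincar\'e's
  inequality $\|v-v_0\|\le C\rho\|\nabla v\|$. The cylinders
  $(0,\ell/\rho)\times B$ have uniformly bounded $H^1$-extension operators, so
  $v-v_0$ has an extension with $H^1(\R^3)$-norm at most $C\|\nabla v\|$. Hence
  \[
    \Bigl|\int(P_0,\bP_\perp)\cdot\nabla v\dd s\dd y\Bigr|
    \le\Bigl|\int_\Sigma Jv_0'\dd s\Bigr|+C\|\dv\bP\|_{-1}\|\nabla v\|
    \le C(\rho^{-1}\|J\|+1)\|\nabla v\|.
  \]
  Let $(Q_0,\bQ_\perp)$ be the orthogonal projection of $(P_0,\bP_\perp)$ onto
  $\nabla H^1(\Sigma\times\rho B)$. Then $\dv\bQ=\dv\bP$ and $\rho\|\bQ\|\to0$.
  Consequently $|z|\|\bQ\|^2\to0$, and $\|\bQ\|_{-1}\to0$ by \eqref{eq:key}. Now
  $\fa(\bP,\overline\bQ)\to0$ and \eqref{eq:small} show that
  $\|\dv\bP\|_{-1}\to0$. Finally $\fa(\bP,\overline\bP)\to0$ and \eqref{eq:Spos}
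  show that $\|\bP\|_{-1}\to0$. This contradicts $\tn\bP=1$.
\end{proof}

\subsection{An ansatz for the polarization}
For $X=(I,\bd)\in C_c^\infty(\Sigma)\times C_c^\infty(\Sigma)^2$ we define
$\cL X\in L^2(D)^3$ by its Piola components
\[
  (\cL X)_0:=I\otimes j_\rho,\qquad
  (\cL X)_\perp:=\rho I'\otimes\bh_\rho+\rho^2d_i\otimes(\bq_i)_\rho.
\]
Here and below we sum over $i=1,2$. The term with $\bh$ carries the charge to
its equilibrium position:
\begin{equation}
  \label{eq:divL}
  \dv\cL X=I'\otimes\sigma_\rho+\rho\,d_i\otimes(\dv\bq_i)_\rho.
\end{equation}
We use the norms
\[
  |X|_0:=\tau^{1/2}\|I\|+\|I'\|+\tau^{-1/2}\|\bd\|,\qquad
  |X|_1:=|X|_0+|X'|_0+\rho|X''|_0.
\]
Since $|z|\le C$ and $\rho\le C\tau^{-1/2}$, Lemmas~\ref{lmm:cell} and
\ref{lmm:scalar}(c) give $\tn{\cL X}\lesssim|X|_0$.

\begin{lemma}
  \label{lmm:consist}
  For all such $X$ and all $\bQ\in L^2(D)^3$,
  \[
    \fa(\cL X,\bQ)=\la\cP I,[Q_0]\ra+\la\bd,[\bQ_\perp]\ra+\Ot(\rho|X|_1\tn\bQ).
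  \]
\end{lemma}

\begin{proof}
  Let $\bP:=\cL X$ and $J:=[Q_0]$. We write $\equiv$ for equality up to
  $\Ot(\rho|X|_1\tn\bQ)$. Integrals without a domain extend over
  $\Sigma\times\rho B$. As $(D\br)^\top D\br=\mathbb I_3+O(\rho)$ on $D$, we
  have $z\la\bP,\bQ\ra\equiv z\int(P_0Q_0+\bP_\perp\cdot\bQ_\perp)$. By linearity
  we may treat $I$ and $\bd$ separately.

  \emph{Step 1: $I=0$.} Let $\psi_i:=U\dv\bq_i$, and note that $[\dv\bq_i]=0$. By
  \eqref{eq:divL}, Lemma~\ref{lmm:potential} and Lemma~\ref{lmm:scalar}(b),
  \[
    \la S\dv\bP,\dv\bQ\ra\equiv\la\rho d_i\psi_i(y/\rho),\dv\bQ\ra
    =-\int d_i(\nabla\psi_i)(y/\rho)\cdot\bQ_\perp-\int\rho d_i'\psi_i(y/\rho)Q_0.
  \]
  The last integral is negligible by \eqref{eq:pair}, because
  $\|d_i'\psi_i(y/\rho)\|_\rho\le C(\|\bd'\|+\rho\|\bd''\|)$. The term
  $\la\cS\bP,\bQ\ra$ is negligible because $\|\bP\|_{-1}\lesssim\rho^2\|\bd\|$.
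  Now \eqref{eq:qi} gives $\fa(\bP,\bQ)\equiv\la\bd,[\bQ_\perp]\ra$.

  \emph{Step 2: $\bd=0$, the first two terms of $\fa$.} We have
  $|z|^{1/2}\|\bP_\perp\|\le C\rho\tau^{1/2}\|I'\|\le C\rho|X|_1$. We also use
  Lemma~\ref{lmm:potential} with $g=\sigma$ and the fact that $U\sigma=0$ in $B$.
  This gives
  \begin{equation}
    \label{eq:two}
    z\la\bP,\bQ\ra\equiv\int I\,\zeta j(y/\rho)\,Q_0,\qquad
    \la S\dv\bP,\dv\bQ\ra\equiv-\la(VI')',J\ra.
  \end{equation}

  \emph{Step 3: $\bd=0$, the vector potential.} Let
  $\bA:=S((I\bt)\otimes j^\mu_\rho)$, where the source is understood in Cartesian
  components. Then $\|\bA\|_{H^1(\Omega)}\lesssim\|I\|$, and by
  Lemma~\ref{lmm:potential}
  \begin{equation}
    \label{eq:Aexp}
    \|\bA-V(I\bt)-I\bt\,A(y/\rho)\|_\rho\lesssim\rho|X|_1.
  \end{equation}
  We claim that $\|\cM\bA-\bP\|_{-1}\lesssim\rho|X|_1$. Put
  $g_i:=\partial_{y_i}(A(y/\rho))$, so that $\|g_i\|_{L^2(\rho B)}\le C$. From
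  \eqref{eq:Aexp} and $\nabla y_i=\be_i+O(\rho)$ we get
  $\|\curl\bA-Ig_i\,\be_i\times\bt\|_{L^2(D)}\lesssim\rho|X|_1$. For
  $\bv\in H^1(\R^3)^3$ of norm one we have, on $D$,
  \[
    (\be_i\times\bt)\cdot\curl\bv
    =\partial_{y_i}(\bt\cdot\bv)-\be_i\cdot\partial_s\bv+O(\rho|\nabla\bv|).
  \]
  After an integration by parts in $s$, the second term contributes at most
  $C\|I\|_{H^1}\|\bv\|_{L^2(D)}\lesssim\rho|X|_1$ to
  $\int_D\curl\bA\cdot\curl\bv$. Thus, up to $\Ot(\rho|X|_1)$,
  \[
    \nu\int_D\curl\bA\cdot\curl\bv\dd\bx=\nu\int Ig_i\,\partial_{y_i}(\bt\cdot\bv)
    =\la(I\bt)\otimes(j^\mu-j)_\rho,\bv\ra,
  \]
  where we used \eqref{eq:profile}. Moreover,
  $\cM\bA=(I\bt)\otimes j^\mu_\rho-\nu\curl(\one_D\curl\bA)$, and
  $\|\bP-(I\bt)\otimes j_\rho\|_{-1}\lesssim\rho\|I\|_{H^1}$ by
  Lemma~\ref{lmm:scalar}(b),(c). This proves the claim.

  Since $\bA=\cS\cM\bA$, we obtain $\la\cS\bP,\bQ\ra\equiv\la\bA,\bQ\ra$. By
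  Lemma~\ref{lmm:scalar}(b) we may replace $D\br$ by $[\bt,\be_1,\be_2]$ in the
  last pairing. Then \eqref{eq:Aexp} gives
  \[
    \la\cS\bP,\bQ\ra\equiv\la\bt\cdot V(I\bt),J\ra+\int IA(y/\rho)Q_0
    +\la\be_i\cdot V(I\bt),[Q_i]\ra.
  \]
  The last term is negligible by \eqref{eq:perp}. Together with \eqref{eq:two}
  and the identity $\zeta j-k^2A=Z$ in $B$, this shows
  $\fa(\bP,\bQ)\equiv\la\cP I,J\ra$.
\end{proof}

\subsection{The error estimate}
\begin{proposition}
  \label{pro:error}
  Let $\bE$ and $\bE^*$ be smooth fields with $C^2(\overline\Omega)$-norms at
  most $C$, and define $f,\bd$ and $f^*,\bd^*$ by \eqref{eq:data}. Let $\bP$ solve
  \eqref{eq:vie}, and let $I$ solve \eqref{eq:pock}. Then
  $\|[P_0]-I\|\lesssim\rho^{1/2}/\tau$, and
  \[
    \la\bP,\bE^*+\bW^*\ra=\int_\Sigma\bigl(If^*+\rho^2\bd^*\cdot M\bd\bigr)\dd s
    +\Ot(\rho/\tau).
  \]
\end{proposition}

\begin{proof}
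  Starred quantities refer to $\bE^*$. Let $X:=(I,\bd)$ and
  $X_h:=(\Theta_hI,\vartheta_h\bd)$. Choose $n$ with $\rho\le2^{-n}<2\rho$, and
  put $X_\flat=(I_\flat,\bd_\flat):=X_{2^{-n}}$. We write
  $X_\flat=\sum_{l=1}^nX^l$ with $X^1:=X_{1/2}$ and
  $X^l:=X_{2^{-l}}-X_{2^{1-l}}$ for $l\ge2$. By \eqref{eq:weights},
  $\|q\|\le C(\|q\|_m+\rho\|q'\|_m)$. Thus Proposition~\ref{pro:reg} gives
  \begin{equation}
    \label{eq:dyadic}
    |X^l|_0\lesssim2^{-l/2}\tau^{-1/2},\qquad|X^l|_1\lesssim2^{l/2}\tau^{-1/2}.
  \end{equation}
  In particular $|X_\flat|_0\lesssim\tau^{-1/2}$ and
  $|X_\flat|_1\lesssim(\rho\tau)^{-1/2}$.

  \emph{Step 1: the error in the energy norm.} Let $\tn\bQ=1$ and $J:=[Q_0]$. By
  Lemma~\ref{lmm:consist} and \eqref{eq:rhs},
  \[
    \fa(\cL X_\flat-\bP,\bQ)=\la\cP I_\flat-f,J\ra+\la\bd_\flat-\bd,[\bQ_\perp]\ra
    +\Ot((\rho/\tau)^{1/2}).
  \]
  We define $\bd$ by \eqref{eq:data} also beyond the ends of $\Sigma$. Then
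  $\|\bd_\flat-\bd\|_\rho\le C\rho^{1/2}$, so the second term is
  $\Ot((\rho/\tau)^{1/2})$ by \eqref{eq:pair}. The first term equals
  \[
    \fb(I_\flat-I,\Theta_\rho J)+\la\cP I_\flat-f,J-\Theta_\rho J\ra.
  \]
  By \eqref{eq:shift} and \eqref{eq:flux} we have $\|\Theta_\rho J\|_Y\lesssim1$
  and $\|J-\Theta_\rho J\|\lesssim\rho$. Proposition~\ref{pro:reg} and
  $\tau\le C\rho^{-2}$ give $\|I_\flat-I\|_Y\lesssim(\rho/\tau)^{1/2}$ and
  \[
    \|\cP I_\flat-f\|_{L^2(\Sigma)}\lesssim\|ZI-f\|+\tau\|I_\flat-I\|+\|I_\flat\|_{H^2}
    \lesssim\tau^{-1/4}+\rho^{1/2}+(\rho\tau)^{-1/2}\lesssim(\rho\tau)^{-1/2}.
  \]
  So the first term is $\Ot((\rho/\tau)^{1/2})$ as well, and
  Proposition~\ref{pro:stab3} yields
  \begin{equation}
    \label{eq:energy}
    \tn{\bP-\cL X_\flat}\lesssim(\rho/\tau)^{1/2}.
  \end{equation}
  In view of \eqref{eq:flux} this gives the estimate for $[P_0]-I$.

  \emph{Step 2: the form $\fa$ on the range of $\cL$.} For pairs
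  $X^\circ=(I^\circ,\bd^\circ)$ and $X^\bullet=(I^\bullet,\bd^\bullet)$ let
  \[
    \fc(X^\circ,X^\bullet):=\fb(I^\circ,I^\bullet)
    +\rho^2\int_\Sigma\bd^\circ\cdot M\bd^\bullet\dd s.
  \]
  Suppose that both pairs are smooth with compact support in $\Sigma$. Then
  \begin{equation}
    \label{eq:means}
    [(\cL X^\bullet)_0]=I^\bullet,\qquad
    [(\cL X^\bullet)_\perp]=\rho(I^\bullet)'[\bh]+\rho^2M\bd^\bullet.
  \end{equation}
  An integration by parts gives
  $|\la\bd^\circ,(I^\bullet)'[\bh]\ra|\le C|X^\circ|_1|X^\bullet|_0$. We apply
  Lemma~\ref{lmm:consist} with $\bQ=\cL X^\bullet$ and then exchange the two pairs.
  Since $\fa$ and $\fc$ are symmetric, we obtain
  \[
    \fa(\cL X^\circ,\cL X^\bullet)-\fc(X^\circ,X^\bullet)\lesssim
    \rho\min\bigl\{|X^\circ|_1|X^\bullet|_0,\,|X^\circ|_0|X^\bullet|_1\bigr\}.
  \]
  For any dyadic piece of $X_\flat$ and any dyadic piece of $X_\flat^*$, the right
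  hand side is $\Ot(\rho/\tau)$ by \eqref{eq:dyadic}. There are
  $n^2\le C\Lambda^2$ such pairs, so
  \begin{equation}
    \label{eq:ac}
    \fa(\cL X_\flat,\cL X_\flat^*)=\fc(X_\flat,X_\flat^*)+\Ot(\rho/\tau).
  \end{equation}
  Next we combine \eqref{eq:rhs}, \eqref{eq:means}, the identity
  $\la f^*,I_\flat\ra=\fb(I_\flat,I^*)$ and the bound
  $|\la\bd^*,I_\flat'[\bh]\ra|\le C\|I_\flat\|\lesssim\tau^{-1}$. This gives
  \begin{equation}
    \label{eq:lc}
    \la\cL X_\flat,\bE^*+\bW^*\ra=\fc(X_\flat,X^*)+\Ot(\rho/\tau),
  \end{equation}
  and the same holds with $\bE$ and $\bE^*$ exchanged.

  \emph{Step 3: the stationary expression.} By \eqref{eq:vie} and the symmetry of
  $\fa$,
  \begin{multline*}
    \la\bP,\bE^*+\bW^*\ra=\la\cL X_\flat,\bE^*+\bW^*\ra+\la\cL X_\flat^*,\bE+\bW\ra\\
    -\fa(\cL X_\flat,\cL X_\flat^*)+\fa(\bP-\cL X_\flat,\bP^*-\cL X_\flat^*).
  \end{multline*}
  By \eqref{eq:energy}, \eqref{eq:ac} and \eqref{eq:lc} the right hand side equals
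  $\fc(X,X^*)-\fc(X-X_\flat,X^*-X_\flat^*)+\Ot(\rho/\tau)$. The second term is
  $\Ot(\rho/\tau+\rho^3)=\Ot(\rho/\tau)$ by \eqref{eq:reg}, and the first term is
  the integral in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
  Let first $\chi\ne\infty$. Unique solvability follows from
  Propositions~\ref{pro:stab1} and~\ref{pro:stab3}. We may assume that
  $\|\bE^i\|_{L^2(B_R(0))}=1$ and $|\bv|=1$. Then all derivatives of $\bE^i$ and of
  the fields $\bE^*$ in \eqref{eq:reaction} are uniformly bounded on
  $\overline\Omega$. By Proposition~\ref{pro:error}, $\bE_\bP$ and its far field
  pattern agree with the contributions of $\bpi$ to \eqref{eq:near} and
  \eqref{eq:far} up to $\Ot(\rho/\tau)$.

  If $\mu_r=1$, then $\bW=0$. Otherwise $\curl S\curl=1+k^2S+\nabla S\dv$ shows that
  \[
    T^{-1}=(\mu_r-1)^{-1}-\one_D(k^2S+\nabla S\dv).
  \]
  Hence $T\curl\bE^i$ solves \eqref{eq:vie} for a nonmagnetic wire with the fixed
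  susceptibility $\mu_r-1$ and the field $\bE=\curl\bE^i$. For small $\rho$ this
  susceptibility is admissible, possibly with a smaller $\delta$. For this wire
  $\tau$ is comparable to $\rho^{-2}$, and $Z^{-1}=(\mu_r-1)|B|\rho^2+O(\rho^4)$. We
  apply Proposition~\ref{pro:error} and \eqref{eq:local} to it, with the test field
  $\curl\bE^*$. It follows that $\bW$ and its far field pattern agree with the
  contributions of $\bmm$ up to $\Ot(\rho^3)$. For the original wire
  $\rho^3\le C\rho/\tau$, so \eqref{eq:error} is proved.

  Finally let $\chi=\infty$. Proposition~\ref{pro:stab1} covers this case. The
  scattering problem has at most one solution by Rellich's lemma, because
  $\R^3\setminus\overline D$ is connected. We fix $\rho$ and let $\chi=\rmi t$ with
  $t\to\infty$. By Proposition~\ref{pro:stab3}, $\tn\bP$ stays bounded. Along a
  subsequence $\bP$ and $\dv\bP$ converge weakly in $H^{-1}$. Then
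  $\bE_\rho=\bE^i+\bW+\bE_\bP$ converges weakly in $H_\loc(\curl;\R^3)$, and the
  scattered fields for $|\bx|\ge R$ and their far field patterns converge pointwise.
  The limit solves Maxwell's equations outside $\overline D$, and its scattered part
  is radiating. It vanishes in $D$, since $\|\bE_\rho\|_{L^2(D)}=|z|\|\bP\|\to0$. So
  it is the solution for the perfect conductor. By Lemma~\ref{lmm:cell} and
  Proposition~\ref{pro:stab1}, $Z$, $M$ and $I$ converge to their values for
  $\chi=\infty$. Hence \eqref{eq:error} passes to the limit.
\end{proof}

\section{Inverse scattering with thin wires of unknown material}
\label{sec:inverse}
We now fix an incident field with $f=\bt\cdot\bE^i(\bp)\not\equiv0$ on $\Sigma$.
The next lemma describes all possible limits of the normalized far field pattern.

\begin{lemma}
  \label{lmm:limit}
  Let $\rho_n\to0$, let $\chi_n$ be admissible, and put
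  $\beta_n:=\|I_n\|+\tau_n^{-1}$. Along a subsequence,
  $\bE^\infty_{\rho_n}/\beta_n$ converges in $L^2(S^2)^3$ to the far field pattern of
  line densities $\bpi_\infty,\bmm_\infty\in L^2(\Sigma)^3$ on $K$ with
  $\supp f\subseteq\supp\bpi_\infty$. This limit is not zero.
\end{lemma}

\begin{proof}
  We pass to a subsequence such that $u_n:=I_n/\beta_n\rightharpoonup u_\infty$ in
  $L^2(\Sigma)$ and
  \[
    Z_n/\tau_n\to\alpha_0,\qquad\Lambda_n/(2\pi\tau_n)\to\alpha_1,\qquad
    (\tau_n\beta_n)^{-1}\to\gamma.
  \]
  We may also assume that the bounded sequences $\rho_n^2/\beta_n$ and $M_n$
  converge. Theorem~\ref{thm:main}(a) and the compactness of $\cF$ give the
  convergence of the far field patterns, with $\bt\cdot\bpi_\infty=u_\infty$. For
  fixed $\psi\in C_c^\infty(\Sigma)$, \eqref{eq:mexp} shows that
  $\cP\psi=Z\psi-\frac\Lambda{2\pi}(\psi''+k^2\psi)+O(1)$ in $L^2(\Sigma)$. Dividing
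  $\la I_n,\cP\psi\ra=\la f,\psi\ra$ by $\tau_n\beta_n$ we obtain
  \begin{equation}
    \label{eq:ode}
    \alpha_0u_\infty-\alpha_1(u_\infty''+k^2u_\infty)=\gamma f\qquad\text{in }\Sigma.
  \end{equation}
  If $\gamma\ne0$, this implies $\supp f\subseteq\supp u_\infty$. In any case
  \eqref{eq:garding} gives
  \begin{equation}
    \label{eq:un}
    \tau_n\|u_n\|^2+\|u_n'\|_m^2\le C(\beta_n^{-1}+\Lambda_n).
  \end{equation}
  If $\gamma=0$, then $\|u_n\|\to1$ and $\beta_n^{-1}=o(\tau_n)$. It follows that
  $\tau_n\le C\Lambda_n$, so $\alpha_1>0$, and that $\|u_n'\|_w^2\le C\Lambda_n$.
  Lemma~\ref{lmm:ehrling} now shows that $\|\cF u_n\|\ge c$, whence $u_\infty\ne0$.
  By \eqref{eq:ode}, $u_\infty$ is analytic in $\Sigma$, so its support is
  $[0,\ell]$. The last claim follows from Lemma~\ref{lmm:radiate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
  Lemma~\ref{lmm:limit} applies to every sequence. Therefore
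  $\|\bE^\infty_\rho\|_{L^2(S^2)}$ is comparable to $\|I\|+\tau^{-1}$ for small
  $\rho$, uniformly in $\chi$. Now use \eqref{eq:error}.
\end{proof}

\begin{theorem}
  \label{thm:inverse}
  Consider two wires with different center curves $K_1\ne K_2$, each with its own
  frame, cross-section and permeability. Suppose that the tangential component of
  $\bE^i$ vanishes on no subarc of $K_1$ or $K_2$. Then there are $c,\rho_*>0$ such
  that their far field patterns satisfy
  \[
    \|\bE_1^\infty-\bE_2^\infty\|_{L^2(S^2)}\ge
    c\bigl(\|\bE_1^\infty\|_{L^2(S^2)}+\|\bE_2^\infty\|_{L^2(S^2)}\bigr)>0
  \]
  for all radii $\rho^{(1)},\rho^{(2)}<\rho_*$ and all admissible
  $\chi^{(1)},\chi^{(2)}$.
\end{theorem}

\begin{proof}
  Otherwise there is a sequence along which both radii tend to zero and the two
  normalized patterns $\bE_l^\infty/\|\bE_l^\infty\|$ have the same limit. By
  Lemma~\ref{lmm:limit} this limit is radiated by line densities on $K_1$ and also by
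  line densities on $K_2$, and the electric densities have the supports $K_1$ and
  $K_2$. Lemma~\ref{lmm:radiate}, applied to the difference, gives $K_1=K_2$.
\end{proof}

For a plane wave that is not linearly polarized, such as the one in the experiments
of \cite{CGK}, the assumption only excludes straight pieces parallel to the
direction of propagation.

\begin{remark}
  Resonances do occur in the range covered by Theorem~\ref{thm:main}. Suppose that
  $\zeta/\Lambda\to\lambda\in\C$ as $\rho\to0$. This includes the perfect conductor,
  with $\lambda=0$, and lossless dielectrics with
  $\chi\sim(\lambda\rho^2\Lambda)^{-1}$, $\lambda>0$. By \eqref{eq:un} and
  \eqref{eq:mexp} the limit $u_\infty\neq0$ lies in $H^1_0(\Sigma)$, and
  \eqref{eq:ode} becomes
  \[
    -u_\infty''-\bigl(k^2-2\pi\lambda/|B|\bigr)u_\infty
    =2\pi f\lim_{n\to\infty}(\Lambda_n\beta_n)^{-1}.
  \]
  An equation of this type also appears in \cite{BouFel06,SchWie26}. If
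  $k^2-2\pi\lambda/|B|$ is not of the form $(l\pi/\ell)^2$ with an integer $l\ge1$,
  then the limit on the right cannot vanish, and $\|\bE^\infty_\rho\|$ has the order
  $1/\Lambda$. If it is of this form and $\int_\Sigma f\sin(l\pi s/\ell)\dd s\ne0$,
  then the limit must vanish, and $\Lambda\|\bE^\infty_\rho\|\to\infty$. The local
  equation then no longer determines the amplitude of the current, but
  Theorem~\ref{thm:main} still does.\hfill$\lozenge$
\end{remark}

\begin{remark}
  \label{rem:sharp}
  Consider a straight wire with a constant frame, and a plane wave with direction
  $\bs\theta$ and $f\ne0$. Replacing $B$ by a translate inside the unit disk changes
  neither $a$, $Z$ and $M$ nor the integral in \eqref{eq:far}. It moves the wire by
  some vector $\rho\bv$, and thus multiplies $\bE^\infty_\rho$ by
  $e^{\rmi k\rho(\bs\theta-\xhat)\cdot\bv}$. By Lemma~\ref{lmm:limit} this changes
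  $\bE^\infty_\rho$ by at least $c\rho\|\bE^\infty_\rho\|$. So for every admissible
  $\chi$ the relative error is at least $c\rho$ for one of the two
  cross-sections.\hfill$\lozenge$
\end{remark}

\section*{Conclusions}
Pocklington's equation, supplemented by transverse and magnetic dipoles, reproduces
the field scattered by a thin curved wire with first order relative accuracy in the
radius, up to logarithms. One estimate covers dielectric wires, resonant antennas and
perfect conductors. The cross-section is needed only through its logarithmic
capacity, its internal impedance and its polarization tensors.

We have not optimized the power of the logarithm. Closed wires, junctions,
permeabilities $\mu_r<1$ and susceptibilities outside \eqref{eq:adm} are not covered.
The last restriction excludes, in particular, lossless materials with $\eps_r<1$ and
lossless fibers that are thick compared to the interior wave length.

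\appendix
\section*{Appendix}
\section{Local coordinates}
We compare the fundamental solution in the coordinates $x=(s,y)$ with that of a
straight wire. For $0\le b\le1$ and $s,s'\in[-r_0,\ell+r_0]$ let
\[
  L_0:=\sqrt{(s-s')^2+b^2},\qquad L_1:=\sqrt{|\bp(s)-\bp(s')|^2+b^2},\qquad
  \cR_b(s,s'):=\Phi_k(L_1)-\Phi_\rmi(L_0).
\]
The kernel of $\cR$ is the mean of $\cR_b$ over $b=2a\sin(\varphi/2)$.

\begin{lemma}
  \label{lmm:kernel}
  The function $\cR_b(s,s')$ is Lipschitz in $(s,s',b)$. For $x,x'\in N_\rho$ the
  function
  \[
    \mathcal E(x,x'):=\Phi_k(|\br(x)-\br(x')|)-\Phi_\rmi(|x-x'|)-\cR_0(s,s')
  \]
  satisfies
  $\rho^{-1}|\mathcal E|+|\nabla_x\mathcal E|\le C(|x-x'|^{-1}+\rho|x-x'|^{-2})$.
\end{lemma}

\begin{proof}
  Both $\Phi_k(L)$ and $\Phi_\rmi(L)$ differ from $1/(4\pi L)$ by smooth functions of
  $L$. The functions $L_0$ and $L_1$ are Lipschitz and comparable. As $s$ is the arc
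  length, $L_1^2-L_0^2=(s-s')^4\kappa(s,s')$ with a smooth function $\kappa$. Hence
  \[
    L_1^{-1}-L_0^{-1}=-\frac{(s-s')^4\kappa}{L_0L_1(L_0+L_1)}
  \]
  has a bounded gradient. This proves the first claim.

  Now let $b:=|y-y'|$, so that $L_0=|x-x'|$, and let $L_2:=|\br(x)-\br(x')|$. Then
  $\mathcal E=\Phi_k(L_2)-\Phi_k(L_1)+\cR_b-\cR_0$, and $\cR_b-\cR_0$ is $O(\rho)$ with
  a bounded gradient. With $e:=[\be_1,\be_2]$ we have
  \[
    L_2^2-L_1^2=2(\bp(s)-\bp(s'))\cdot(e(s)y-e(s')y')
    +2y\cdot(\mathbb I_2-e(s)^\top e(s'))y'.
  \]
  The components of $\bp(s)-\bp(s')$ along $\be_i(s)$ and $\be_i(s')$ vanish to second
  order at $s=s'$. The first order term of $\mathbb I_2-e(s)^\top e(s')$ is
  antisymmetric, so in this term $y'$ can be replaced by $y'-y$. Thus $L_2^2-L_1^2$ is a
  sum of products of a smooth function, a component of $y$ or $y'$, and a quadratic
  monomial in $x-x'$. It is $O(\rho L_0^2)$, and its gradient is $O(L_0^2+\rho L_0)$.
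  Dividing by $L_1L_2(L_1+L_2)$ gives the required bounds for $L_2^{-1}-L_1^{-1}$. The
  smooth part of $\Phi_k$ contributes $O(|L_2-L_1|)=O(\rho)$, with a bounded gradient.
\end{proof}

\section{Some estimates}
We use the notation of Sections~\ref{sec:current} and~\ref{sec:polarization}.

\begin{lemma}
  \label{lmm:scalar}
  Let $F\in H^{-1}(\R^3)$ be supported in $[0,\ell]\times\{|y|\le\rho\}$.
  \begin{enumerate}
  \item[(a)] We have $\|[F]\|_w\le C\|F\|_{-1}$. If $F\in L^2$, then
    $\|F\|_{-1}\le C(\rho\|F\|+\|[F]\|_w)$.
  \item[(b)] We have $|\la F,v\ra|\le C\|F\|_{-1}\|v\|_\rho$ and
    $\|v\|_\rho\le C\Lambda^{1/2}\|v\|_{H^1(\Omega)}$. If $\psi$ is a fixed smooth
    function that vanishes for $y=0$, then $\|\psi v\|_\rho\le C\rho\|v\|_\rho$ and
    $\|\psi F\|_{-1}\le C\rho\Lambda^{1/2}\|F\|_{-1}$.
  \item[(c)] If $g\in H^{-1}(\R^2)$ is supported in the closed unit disk, then
    $\|q\otimes g_\rho\|_{-1}\le C\Lambda^{1/2}\|q\|\|g\|_{H^{-1}}$.
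  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) For each $\xi$ there is $\phi_\xi\in H^1(\R^2)$ with $\phi_\xi=1$ for
  $|y|\le2\rho$ and $\|\nabla\phi_\xi\|^2+\jx^2\|\phi_\xi\|^2\le C/w(\xi)$. If
  $\rho\jx\ge1/8$ we take a cut-off function at the scale $\rho$. Otherwise we
  interpolate linearly in $\log|y|$ between the radii $2\rho$ and $1/\jx$. Testing $F$
  with functions whose Fourier transform in $s$ is $\widehat q(\xi)\phi_\xi(y)$ gives the
  first bound.

  Let $g^0$ be the uniform probability density on the unit disk. By Poincar\'e's
  inequality on the cross-sections, $\|F-[F]\otimes g^0_\rho\|_{-1}\le C\rho\|F\|$.
  Splitting the integral at $|\eta|=1/\rho$ shows that
  $\int_{\R^2}|\widehat{g^0}(\rho\eta)|^2(\jx^2+|\eta|^2)^{-1}\dd\eta\le Cw(\xi)$. This
  gives the second bound.

  (b) For the first inequality multiply $v$ by a cut-off function at the scale $\rho$.
  The proof of (a) also applies to $F\in L^2(N_\rho)$ and gives
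  $\|F\|_{-1}\le C\rho\Lambda^{1/2}\|F\|$. The second inequality follows by duality. The
  third is the product rule, and the fourth follows from the first three.

  (c) We have
  \[
    \|q\otimes g_\rho\|_{-1}^2\le C\|q\|^2\int_{\R^2}
    \frac{|\widehat g(\eta)|^2}{\rho^2+|\eta|^2}\dd\eta,
  \]
  and $|\widehat g(\eta)|\le C\|g\|_{H^{-1}}$ for $|\eta|\le1$.
\end{proof}

\begin{lemma}
  For $\bQ\in L^2(D)^3$ and $J:=[Q_0]$,
  \begin{align}
    \tau^{1/2}\|J\|+\|J'\|_w&\le C\tn\bQ,\label{eq:flux}\\
    \|\bQ\|_{-1}&\le C\bigl(\rho\|\bQ\|+\Lambda^{1/2}\|J\|
      +\rho\Lambda^{1/2}\|\dv\bQ\|_{-1}\bigr),\label{eq:Hm1}\\
    \|[\bQ_\perp]\|_{H^{-1}(\R)}&\lesssim\rho\tn\bQ,\label{eq:perp}\\
    \la\bQ,\bv\ra&\lesssim\tau^{-1/2}\|\bv\|_\rho\tn\bQ.\label{eq:pair}
  \end{align}
\end{lemma}

\begin{proof}
  Lemma~\ref{lmm:scalar}(a) bounds $\|J\|_w$ and $\|J'\|_w=\|[\dv\bQ]\|_w$ by
  $C\tn\bQ$. By \eqref{eq:weights} the same holds for $\Lambda^{1/2}\|J\|$. Moreover
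  $|\zeta|\|J\|^2\le C|z|\|\bQ\|^2$. This proves \eqref{eq:flux}.

  Next we use the identity
  \[
    [Q_i]=[y_iQ_0]'-[y_i\dv\bQ],\qquad i=1,2.
  \]
  Since $\xi^2w\le\rho^{-2}$, Lemma~\ref{lmm:scalar}(a),(b) gives
  $\|[Q_i]\|_w\le C\rho\|\bQ\|+C\rho\Lambda^{1/2}\|\dv\bQ\|_{-1}$. Now \eqref{eq:Hm1}
  follows from Lemma~\ref{lmm:scalar}(a). We also have
  $\|[y_iQ_0]\|_w+\|[y_i\dv\bQ]\|_w\lesssim\rho\tn\bQ$. This controls the frequencies
  $|\xi|\le1/\rho$ in \eqref{eq:perp}, where $w\ge c$. For the remaining frequencies
  $\jx^{-2}\le C\rho^2w$, and we use $\|[Q_i]\|_w\le C\tn\bQ$.

  Finally, $|\la\bQ,\bv\ra|$ is bounded by $C\|\bQ\|_{-1}\|\bv\|_\rho$ and also by
  $C\rho\|\bQ\|\|\bv\|_\rho$. Since $\min\{1,|\zeta|^{-1/2}\}\lesssim\tau^{-1/2}$, this
  gives \eqref{eq:pair}.
\end{proof}

The last lemma shows how the exact kernel and the equivalent radius arise.

\begin{lemma}
  \label{lmm:potential}
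  Let $q\in C_c^\infty(\Sigma)$, and let $g\in H^{-1}(\R^2)$ be supported in the closed
  unit disk. Then
  \[
    \bigl\|S(q\otimes g_\rho)-[g]\,(Vq)(s)-q(s)(Ug)(y/\rho)\bigr\|_\rho
    \lesssim\rho\bigl(\|q\|_{H^1}+\rho\|q\|_{H^2}\bigr)\|g\|_{H^{-1}}.
  \]
\end{lemma}

\begin{proof}
  By linearity it suffices to treat the uniform density $g=g^0$ and the case $[g]=0$.

  Let $g=g^0$ and $F:=q\otimes g^0_\rho$, so that $\|F\|\le C\|q\|/\rho$. On $N_\rho$ we
  have $SF=v+\cR_0q+\mathcal EF$. Here $v:=\Phi_\rmi(|\cdot|)*F$ is a convolution in the
  variables $(s,y)$, and $\cR_0$ and $\mathcal E$ act as integral operators. The integral
  of $|x-x'|^{-1}+\rho|x-x'|^{-2}$ over $N_\rho$ is at most $C\rho^2\Lambda$. So
  Lemma~\ref{lmm:kernel} and Schur's test give $\|\mathcal EF\|_\rho\lesssim\rho\|q\|$.
  The kernel of $\cR-\cR_0$ is $O(\rho)$ and uniformly Lipschitz, whence
  $\|(\cR-\cR_0)q\|_\rho\le C\rho\|q\|$. The Fourier transform of $v$ in $s$ is
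  \[
    \frac{\widehat q(\xi)}{2\pi}\int\mathrm K_0(\jx|y-y'|)g^0_\rho(y')\dd y'
    =\widehat q(\xi)\bigl(m(\xi)+(Ug^0)(y/\rho)+\epsilon(\xi,y)\bigr).
  \]
  By \eqref{eq:mexp} and the property of $\mathrm K_0$ stated before it,
  $\rho^{-1}|\epsilon|+|\nabla_y\epsilon|\le C\jx$ for $|y|\le2\rho$. Plancherel's theorem
  completes this case.

  Now let $[g]=0$, $\|g\|_{H^{-1}}=1$ and $\psi:=Ug$. Then $\psi$ is bounded in
  $H^1(\{|y|<3\})$, and $|\psi|+|y||\nabla\psi|\le C/|y|$ for $|y|\ge2$. Put
  $v:=q(s)\omega(y)\psi(y/\rho)$, where $\omega\in C_c^\infty(\{|y|<r_0\})$ is fixed and
  equals one near the origin. Then
  \[
    \|v\|+\|\partial_sv\|+\bigl\||y|\nabla_yv\bigr\|\le C\rho\Lambda^{1/2}\|q\|_{H^1}.
  \]
  In local coordinates the coefficient matrix of the Dirichlet form is
  $\mathbb I_3+O(|y|)$. Furthermore $-\Delta_y(\psi(y/\rho))=g_\rho$, and $\psi(y/\rho)$
  and its gradient are $O(\rho)$ on the support of $\nabla\omega$. For a test function
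  $\phi$ of norm one in $H^1(\R^3)$ we therefore have, up to $\Ot(\rho\|q\|_{H^1})$,
  \[
    \int_{\R^3}(\nabla v\cdot\nabla\phi-k^2v\phi)\dd\bx
    =\int_\Omega\nabla_yv\cdot\nabla_y\phi\dd s\dd y=\la q\otimes g_\rho,\phi\ra.
  \]
  Applying $S$ gives $\|S(q\otimes g_\rho)-v\|_{H^1(\Omega)}\lesssim\rho\|q\|_{H^1}$, and
  the claim follows from Lemma~\ref{lmm:scalar}(b).
\end{proof}

\end{document}
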